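\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lazy}{\widetilde{\mathcal{T}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathsf{TV}}}
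\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Diag}{Diag}

\title{On the $n^4$ mixing time and $n^7$ relaxation time of John's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study John's walk, an affine-invariant Markov chain that samples from an arbitrary convex body in $\R^n$ using the largest inscribed ellipsoid centered at the current point.
Our first result shows that, with a suitable proposal radius, the walk mixes from a warm start in $\Ot(n^4)$ steps on every convex body. This improves the $\Ot(n^7)$ bound of Gustafson and Narayanan.
The ellipsoids need not vary smoothly, so we control their variation along a typical proposal through the concavity of their log-volume.
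Our second result is a matching $\Omega(n^4)$ lower bound on the Euclidean ball, valid for every way of choosing the step size.
Our third result shows that the worst-case relaxation time is $n^7$ up to logarithmic factors, even for the best radius. Hence the improved mixing bound cannot be obtained from the spectral gap.
\end{abstract}

\section{Introduction}

Geometric random walks are the standard tool for drawing a uniform point from a convex body $\K\subset\R^n$ and for estimating its volume~\cite{DFK91,LS93,KLS97}.
The convergence of the Ball walk and of Hit-and-Run~\cite{Lov99} depends on the shape of $\K$, so these walks are usually preceded by a rounding phase.
An \emph{affine-invariant} walk needs no such phase, because it adapts its proposals to the geometry of $\K$ near the current point.

For a polytope with $m$ constraints, Kannan and Narayanan~\cite{KN12} proved that the Dikin walk mixes in $\Ot(mn)$ steps from a warm start.
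Chen, Dwivedi, Wainwright, and Yu~\cite{CDWY18} replaced Dikin ellipsoids by smooth approximations of John ellipsoids and obtained $\Ot(n^{5/2})$, with only polylogarithmic dependence on $m$.
For weighted Dikin walks of this kind, Kook~\cite{Koo26} reached $\Ot(n^{9/4})$, and Chen and Kook~\cite{CK26} reached $\Ot(n^2)$; see also Lu~\cite{Lu26}.
A proximal sampler of Gu, Shi, Tian, and Yang~\cite{GSTY26} uses $\Ot(m)$ iterations, and Narayanan~\cite{Nar16} extended the Dikin walk to bodies equipped with a self-concordant barrier.
Each of these algorithms is built from a list of inequalities or from a chosen barrier.

Gustafson and Narayanan~\cite{GN23} introduced a walk defined directly from the body.
At a point $x$, \emph{John's walk} takes the exact John ellipsoid of $\K\cap(2x-\K)$, shrinks it by a factor $r$, proposes a uniform point from it, and applies a Metropolis filter.
For $r\asymp n^{-5/2}$, they proved that the conductance is $\Omega(n^{-7/2})$ on every convex body, which gives a warm-start mixing time of $\Ot(n^7)$.
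They raised the problem of lowering this bound and suggested two routes: assuming more structure on $\K$, or using a different isoperimetric inequality.
To our knowledge, the bound has not been improved, and no lower bound has been proved.

The recent analyses of Dikin walks do not cover this chain.
They require a differentiable local metric that is strongly self-concordant in the sense of~\cite{LLV20}.
The exact John ellipsoid is not differentiable even on the cube, and it admits no Lipschitz bound depending only on $n$ (Remark~\ref{rem:holder}).
One could run the approximate John walk on a polytope close to $\K$, but this is a different chain. Its $\Ot(n^2)$ bound contains a factor $\log^2(em/n)$, which is at least of order $n^2$ when exponentially many constraints are needed.

We determine the worst-case behavior of John's walk up to logarithmic factors.
Theorem~\ref{thm:upper} proves $\Ot(n^4)$ mixing from a warm start, with no assumption on $\K$ and with the same isoperimetric inequality as in~\cite{GN23}. The gain comes from enlarging the radius from $n^{-5/2}$ to nearly $n^{-1}$.
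Theorem~\ref{thm:lower} shows that the exponent $4$ is optimal, already on the Euclidean ball.
Theorem~\ref{thm:gap} shows that the exponent $7$ is nevertheless correct for the relaxation time.
These are results about this particular chain; we do not claim a faster algorithm for the general sampling problem.
Table~\ref{tab:results} collects the bounds.

\begin{table}[t]
\centering
\caption{John's walk with the best radius on the worst convex body. Mixing times are for constant accuracy and an $O(1)$-warm start.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Quantity & Previous upper bound & New upper bound & New lower bound\\
\midrule
Mixing time & $O(n^7)$~\cite{GN23} & $O(n^4\log^3n)$ (Thm.~\ref{thm:upper}) & $\Omega(n^4)$ (Thm.~\ref{thm:lower})\\
Relaxation time & $O(n^7)$~\cite{GN23} & -- & $\Omega(n^7/\log^5n)$ (Thm.~\ref{thm:gap})\\
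\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

We fix notation, record three facts about the sphere, and define the walk.

\subsection{Setup and notation}

Throughout, $n\ge2$, $\K\subset\R^n$ is a compact convex set with nonempty interior $\K^\circ$, and $\pi$ is the uniform distribution on $\K^\circ$.
We write $|\cdot|$ for the Euclidean norm and $B$ for its closed unit ball.
The space $\Sym$ of symmetric $n\times n$ matrices carries the Frobenius norm $\norm{\cdot}_\F$.
The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide universal constants, and $\Ot$ also hides logarithmic factors.

\paragraph{Markov chains.}
Let $\sP$ be a $\pi$-reversible Markov kernel, and let $\sP_x$ be the law of one step from $x$.
A distribution $\nu_0$ is \emph{$M$-warm} if $\nu_0\le M\pi$.
The mixing time $\tmix(\eps;\nu_0,\sP)$ is the least $N$ for which the total-variation distance $\dtv(\nu_0\sP^N,\pi)$ is at most $\eps$.
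By reversibility, the Dirichlet form of $f\in L^2(\pi)$ can be computed from upward jumps alone:
\begin{equation}\label{eq:dirichlet}
\cD_{\sP}(f):=\ip{f,(I-\sP)f}_{L^2(\pi)}=\iint\bigl(f(y)-f(x)\bigr)_+^2\,\sP_x(\D y)\,\pi(\D x)\,.
\end{equation}
The spectral gap and the $s$-conductance, for $0\le s<1/2$, are
\[
\gap(\sP):=\inf_{\Var_\pi f>0}\frac{\cD_{\sP}(f)}{\Var_\pi f}\,,\qquad
\Phi_s(\sP):=\inf_{s<\pi(A)\le1/2}\frac{\int_A\sP_x(A^c)\,\pi(\D x)}{\pi(A)-s}\,.
\]
The \emph{relaxation time} is $1/\gap(\sP)$.

\paragraph{The sphere.}
A uniform point of $B$ can be written as $\zeta\theta$, where $\theta$ is uniform on the unit sphere, $\zeta^n$ is uniform on $[0,1]$, and the two are independent.

\begin{fact}\label{fact:sphere}
Let $\theta$ be uniform on the unit sphere of $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $U\in\Sym$, we have $\E(\theta\tp U\theta)^2=\bigl((\Tr U)^2+2\norm U_\F^2\bigr)/\bigl(n(n+2)\bigr)$.
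\item For $s\ge0$, we have $\Prob(|\theta_1|\ge s)\le2e^{-ns^2/2}$.
\item If $f$ is $1$-Lipschitz on the sphere and $k\ge2$, then $\norm{f(\theta)-\E f(\theta)}_{L^k}\lesssim\sqrt{k/n}$.
\end{enumerate}
\end{fact}
Part~(i) is the fourth-moment formula, (ii) is the spherical-cap bound~\cite[Lemma~2.2]{Bal97}, and (iii) is L\'evy's concentration inequality in moment form~\cite[Theorem~5.1.4]{Ver18}.

\subsection{The John metric and John's walk}

\paragraph{John metric.}
For $x\in\K^\circ$, let $E_x$ be the positive-definite matrix that maximizes $\det E$ subject to $x+EB\subseteq\K$.
Equivalently, $E_xB$ is the John ellipsoid of the symmetric body $(\K-x)\cap(x-\K)$.
By John's theorem~\cite{Joh48,Bal97}, the maximizer is unique and
\begin{equation}\label{eq:john}
E_xB\subseteq(\K-x)\cap(x-\K)\subseteq\sqrt n\,E_xB\,.
\end{equation}
The \emph{John metric}, its local norm, and the \emph{volume potential} are
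\[
g(x):=E_x^{-2}\,,\qquad \norm h_x:=|E_x^{-1}h|\,,\qquad \psi(x):=-\log\det E_x=\tfrac12\log\det g(x)\,.
\]
Given $x,y\in\K^\circ$, write the eigenvalues of $g(x)^{-1}g(y)$ as $e^{-2\lambda_1},\dots,e^{-2\lambda_n}$, and set $\delta(x,y):=(\sum_i\lambda_i^2)^{1/2}$.
Exchanging $x$ and $y$ changes the sign of each $\lambda_i$, and
\begin{equation}\label{eq:compare}
e^{-\delta(x,y)}\norm h_x\le\norm h_y\le e^{\delta(x,y)}\norm h_x\,,\qquad \psi(y)-\psi(x)=-\sum_i\lambda_i\,.
\end{equation}
An affine change of coordinates preserves local norms and the $\lambda_i$, and it adds a constant to $\psi$.
We may therefore normalize $E_x=I$ at any one point $x$. In that case $\psi(x)=0$, and $E_y$ has eigenvalues $e^{\lambda_i}$.

\paragraph{John's walk.}
Fix a radius $r\in(0,1]$. The kernel $\cT$ moves from $x\in\K^\circ$ as follows.
\begin{enumerate}
\item Draw $Y$ from $\cP_x$, the uniform distribution on $x+rE_xB$.
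\item If $\norm{Y-x}_Y\le r$, move to $Y$ with probability $\min\{1,e^{\psi(Y)-\psi(x)}\}$. Otherwise, stay at $x$.
\end{enumerate}
This is the Metropolis--Hastings filter for the proposals $\cP_x$, so $\cT$ is $\pi$-reversible.
\emph{John's walk}~\cite{GN23} is the lazy kernel $\lazy:=(I+\cT)/2$.
We write $\rej(x):=\cT_x(\{x\})$ for the rejection probability, which equals $\dtv(\cT_x,\cP_x)$.

\section{Main results}

We state the upper bound first, followed by the two lower bounds.

\subsection{Mixing from a warm start}

\begin{theorem}[Warm-start mixing on any convex body]\label{thm:upper}
There is a universal constant $c_0>0$ with the following property.
Let $\K\subset\R^n$ be a convex body, let $\nu_0$ be $M$-warm, and let $\eps\in(0,1/2)$. Set $L:=\log(nM/\eps)$.
Then John's walk with radius $r=c_0/(nL^{3/2})$ satisfies
\[
\tmix(\eps;\nu_0,\lazy)\lesssim n^4L^3\log\frac M\eps\,.
\]
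\end{theorem}

\paragraph{Why the radius $1/n$?}
Most of the volume of an ellipsoid lies within relative distance $O(1/n)$ of its boundary.
A step $h$ is therefore likely to be accepted only if the \emph{stretch} $n\log(\norm h_{x+h}/\norm h_x)$ is bounded above by a constant.
The worst-case bound on the stretch is of order $n(r\sqrt n)^{1/2}$, which leads to the radius $n^{-5/2}$ of~\cite{GN23}.

We gain on this bound in two places.
First, the squared Frobenius speed of $g$, integrated along a segment, is at most the increase in the slope of the convex function $\psi$.
That slope can be as large as $r\sqrt n$, but at stationarity it is of order $r$ at both ends of the segment.
Second, the directional derivatives of $g$ at a point span a subspace of $\Sym$ of dimension at most $n$.
For a random direction $\theta$, the projection of $\theta\theta\tp$ onto such a subspace has norm $O(n^{-1/2})$.
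Together, these observations reduce the stretch to order $\sqrt{nr}$.

To use stationarity in the interior of the segment, we adapt the change of measure in the proof of~\cite[Lemma~4]{CK26}.
Acceptance bounds that hold only on a set of large stationary measure were used earlier for Langevin and Hamiltonian samplers~\cite{WSC22,CGJ23}.
In~\cite{CK26}, the derivative of the metric is bounded at every point by assumption. The two observations above replace that assumption.

\subsection{A matching lower bound for every step-size rule}

The lower bound uses only the direction of a step, so it applies to a larger class of chains.

\begin{definition}[John line sampler]\label{def:line}
A $\pi$-reversible kernel $\sP$ on $\K^\circ$ is a \emph{John line sampler} if each $\sP_x$ is the law of $x+tE_x\theta$, where $\theta$ is uniform on the unit sphere and $t$ is a real random variable that may depend on $x$ and $\theta$.
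\end{definition}

Rejections and lazy steps correspond to $t=0$.
The class contains John's walk with any radius. It also contains the Metropolized variants with Gaussian proposals, with random or position-dependent radii, or with Hit-and-Run moves along $E_x\theta$.

\begin{theorem}[Lower bound on the ball]\label{thm:lower}
Let $n\ge12$ and $\K=B$. There is a $3$-warm distribution $\nu_0$ such that every John line sampler $\sP$ satisfies
\[
\tmix(1/4;\nu_0,\sP)\gtrsim n^4\,.
\]
\end{theorem}

\subsection{The worst-case spectral gap}

The proof of Theorem~\ref{thm:upper} discards a small set of points with high rejection probability. The next result shows that this is unavoidable.

\begin{theorem}[Upper bound on the spectral gap]\label{thm:gap}
Let $n$ be sufficiently large. For every radius $r\in(0,1]$, there is a convex body in $\R^n$, either the ball or a polytope with at most $n^2$ facets, on which
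\[
\gap(\lazy)\lesssim n^{-7}\log^5n\,.
\]
\end{theorem}

We combine the three theorems with the conductance bound of~\cite{GN23}, which is rederived in Remark~\ref{rem:GN}.

\begin{corollary}[Optimal exponents]
For all sufficiently large $n$,
\[
n^4\lesssim\inf_r\,\sup_{\K,\nu_0}\,\tmix(1/4;\nu_0,\lazy)\lesssim n^4\log^3n\,,\qquad
\frac{n^7}{\log^5n}\lesssim\inf_r\,\sup_{\K}\,\frac1{\gap(\lazy)}\lesssim n^7\,,
\]
where $r$ ranges over $(0,1]$, $\K$ over convex bodies in $\R^n$, and $\nu_0$ over $3$-warm distributions.
\end{corollary}

We do not determine the logarithmic factors, or the optimal mixing time from a single starting point.

\section{Regularity of the John metric via convexity}\label{sec:regularity}

This section is deterministic. Its starting point is the classical fact that finding a largest inscribed ellipsoid is a convex program jointly in the center and the shape; see, for example,~\cite{KT93}.
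Lemma~\ref{lem:convex}(a) and Lemma~\ref{lem:holder} are versions of estimates that Gustafson and Narayanan proved at radius $n^{-5/2}$, and our test ellipsoid is a variant of theirs.
Lemma~\ref{lem:energy} is the additional estimate needed at larger radii.

\begin{lemma}[Convexity of the volume potential]\label{lem:convex}
The function $\psi$ is convex on $\K^\circ$. Moreover, let $x,y\in\K^\circ$, $v_x\in\partial\psi(x)$, and $v_y\in\partial\psi(y)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\ip{v_x,h}|\le\sqrt n\,\norm h_x$ for every $h\in\R^n$;
\item $\psi(y)-\psi(x)-\ip{v_x,y-x}\ge\sum_i(e^{\lambda_i}-1-\lambda_i)$;
\item $\delta(x,y)^2\le\ip{v_y-v_x,y-x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $E_x=I$, and let $x_t=x+t(y-x)$ for $t\in[0,1]$.
Since $\K$ is convex, it contains $x_t+((1-t)I+tE_y)B$. Hence
\[
\psi(x_t)\le-\sum_i\log(1-t+te^{\lambda_i})\le-t\sum_i\lambda_i=(1-t)\psi(x)+t\psi(y)\,,
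\]
so $\psi$ is convex.
We also have $t\ip{v_x,y-x}\le\psi(x_t)$. Dividing the first inequality of the display by $t$ and letting $t\downarrow0$ gives $\ip{v_x,y-x}\le-\sum_i(e^{\lambda_i}-1)$.
With~\eqref{eq:compare}, this proves~(b).
Adding~(b) to the same inequality with $x$ and $y$ exchanged proves~(c), because $2\cosh\lambda-2\ge\lambda^2$.

For~(a), let $|h|=1$ and $S:=\frac12(\sqrt n\,hh\tp+I/\sqrt n)$.
Then $\Tr S=\sqrt n$ and $0\preceq S\preceq\sqrt n\,I$. For every unit vector $w$, the AM--GM inequality gives $w\tp Sw\ge\ip{h,w}$.
Using $\sqrt{1+z}\le1+z/2$, we obtain, for $t>0$,
\[
t\ip{h,w}+|(I-tS)w|\le1+t\bigl(\ip{h,w}-w\tp Sw\bigr)+\frac{nt^2}2\le1+\frac{nt^2}2\,.
\]
For small $t$ we have $|(I-tS)w|\ge1/2$, so the ellipsoid $th+(1-nt^2)(I-tS)B$ has support function at most $1$ on unit vectors.
It is therefore contained in $B\subseteq\K-x$, and
\[
t\ip{v_x,h}\le\psi(x+th)\le-\log\det\bigl((1-nt^2)(I-tS)\bigr)=t\sqrt n+o(t)\,.
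\]
Letting $t\downarrow0$, and then replacing $h$ by $-h$, proves~(a).
\end{proof}

Subgradients of a convex function are locally bounded, so~(c) implies that $g$ is continuous. The next lemma makes this quantitative.

\begin{lemma}[Pointwise H\"older bound]\label{lem:holder}
Let $x\in\K^\circ$ and $\norm{y-x}_x\le\rho\le1/(16\sqrt n)$. Then $y\in\K^\circ$ and
\[
\delta(x,y)\le2(\rho\sqrt n)^{1/2}\le\tfrac12\,,\qquad|\psi(y)-\psi(x)|\le2\rho\sqrt n\,.
\]
\end{lemma}

\begin{proof}
The segment from $x$ to $y$ lies in the interior of $x+E_xB$, and hence in $\K^\circ$.
For each point $z$ on it, Lemma~\ref{lem:convex}(a),(c) and~\eqref{eq:compare} give
$\delta(x,z)^2\le\rho\sqrt n\,(1+e^{\delta(x,z)})$.
Thus $\delta(x,z)\le1$ implies $\delta(x,z)\le2(\rho\sqrt n)^{1/2}\le1/2$.
Since $\delta(x,\cdot)$ is continuous and vanishes at $x$, the latter bound holds on the whole segment.
Finally, $\psi(y)-\psi(x)$ lies between $\ip{v_x,y-x}$ and $\ip{v_y,y-x}$, and both have absolute value at most $e^{1/2}\rho\sqrt n$.
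\end{proof}

\begin{lemma}[Energy along a segment]\label{lem:energy}
The metric $g$ is differentiable at almost every point of $\K^\circ$.
Along every segment $x_t=x+th$, $t\in[0,T]$, contained in $\K^\circ$, the map $t\mapsto g(x_t)$ is absolutely continuous. Its normalized derivative
\[
J_t:=\tfrac12\,g(x_t)^{-1/2}\Bigl(\frac{\D}{\D t}g(x_t)\Bigr)g(x_t)^{-1/2}
\]
satisfies, for all $v_0\in\partial\psi(x_0)$ and $v_T\in\partial\psi(x_T)$,
\begin{equation}\label{eq:energy}
\int_0^T\norm{J_t}_\F^2\,\D t\le\ip{v_T-v_0,h}\,.
\end{equation}
\end{lemma}

\begin{proof}
On each compact subset of $\K^\circ$, the norm $\norm{g(y)-g(x)}_\F$ is at most a constant times $\delta(x,y)$.
By Alexandrov's theorem~\cite[\S6.4]{EG15}, a convex function has a second-order Taylor expansion at almost every $x$.
At such a point, the left side of Lemma~\ref{lem:convex}(b) is $O(|y-x|^2)$ as $y\to x$, while the right side is at least $\delta(x,y)^2/3$ once $\delta(x,y)\le1$. Hence
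\[
\limsup_{y\to x}\frac{\norm{g(y)-g(x)}_\F}{|y-x|}<\infty\,.
\]
Stepanov's theorem~\cite[3.1.9]{Fed69} states that a map is differentiable at almost every point where this limit superior is finite. This proves the first claim.

Now choose $v_t\in\partial\psi(x_t)$ for $0<t<T$. The function $\varphi(t):=\ip{v_t,h}$ is nondecreasing on $[0,T]$, and Lemma~\ref{lem:convex}(c) gives
\begin{equation}\label{eq:increment}
\delta(x_s,x_t)^2\le(t-s)\bigl(\varphi(t)-\varphi(s)\bigr)\qquad\text{for }s<t\,.
\end{equation}
For disjoint intervals $(s_j,t_j)$, the Cauchy--Schwarz inequality yields
\[
\sum_j\delta(x_{s_j},x_{t_j})\le\Bigl(\sum_j(t_j-s_j)\Bigr)^{1/2}\bigl(\varphi(T)-\varphi(0)\bigr)^{1/2}\,,
\]
which proves absolute continuity.
At almost every $t$, both $g(x_t)$ and $\varphi(t)$ are differentiable in $t$.
At such a time, $g(x_t)^{-1/2}g(x_{t+s})g(x_t)^{-1/2}=I+2sJ_t+o(s)$, so $\delta(x_t,x_{t+s})/s\to\norm{J_t}_\F$ as $s\downarrow0$.
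Thus~\eqref{eq:increment} gives $\norm{J_t}_\F^2\le\varphi'(t)$.
Since $\varphi$ is nondecreasing, $\int_0^T\varphi'\le\varphi(T)-\varphi(0)$, and~\eqref{eq:energy} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper} via \texorpdfstring{$s$}{s}-conductance}\label{sec:upper}

The proof has three steps.
We show that proposals from nearby points overlap, that the rejection probability is small outside a set of tiny measure, and that these two properties bound the $s$-conductance.
The first and third steps are routine and are proved in \S\ref{app:deferred}.
The second is the main step and is proved in \S\ref{sec:rejection}.

\subsection{Proposal overlap and rejection probability}

\begin{lemma}[Overlap of nearby proposals]\label{lem:overlap}
There is a universal constant $\kappa\in(0,1/16]$ such that, for all $r\in(0,1]$ and $x\in\K^\circ$, the bound $\norm{y-x}_x\le\kappa r/\sqrt n$ implies $\dtv(\cP_x,\cP_y)\le1/4$.
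\end{lemma}

Define the good set
\[
\Xi:=\{x\in\K^\circ:\rej(x)\le1/8\}\,.
\]

\begin{lemma}[Rejection at stationarity]\label{lem:rejection}
There is a universal constant $c_1\in(0,1/32]$ such that, if $k\ge2$ and $r\le c_1/(nk^{3/2})$, then $\pi(\Xi^c)\le400\,n^2e^{-k}$.
\end{lemma}

\subsection{From overlap to mixing}

\begin{lemma}[Conductance bound]\label{lem:conductance}
Let $r\in(0,1]$, $s\in[0,1/2)$, and $\vartheta:=\kappa r/n$. If $\pi(\Xi^c)\le\vartheta s/8$, then $\Phi_s(\lazy)\ge\vartheta/128$.
\end{lemma}

\begin{fact}[Lov\'asz--Simonovits {\cite[\S1]{LS93}}]\label{fact:LS}
Let $\sP$ be a lazy kernel that is reversible with respect to an atom-free distribution $\pi$. If $\nu_0$ is $M$-warm and $0<s<1/2$, then
\[
\dtv(\nu_0\sP^N,\pi)\le Ms+M\exp\bigl(-N\Phi_s(\sP)^2/2\bigr)\,.
\]
\end{fact}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $k=C_1L$ for a large universal constant $C_1$, and set $c_0:=c_1C_1^{-3/2}$.
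Then $r=c_1/(nk^{3/2})$ and $\vartheta=\kappa c_1/(n^2k^{3/2})$.
Take $s=\eps/(2M)$. Since $e^L=nM/\eps\ge4$, a sufficiently large choice of $C_1$ ensures that
\[
400\,n^2e^{-k}\le\frac{\kappa c_1\eps}{16\,n^2k^{3/2}M}=\frac{\vartheta s}8\,.
\]
Lemmas~\ref{lem:rejection} and~\ref{lem:conductance} now give $\Phi_s(\lazy)\gtrsim n^{-2}L^{-3/2}$.
By Fact~\ref{fact:LS}, the distance to $\pi$ is at most $\eps$ once $N\ge2\,\Phi_s(\lazy)^{-2}\log(2M/\eps)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rejection}}\label{sec:rejection}

In this subsection $r\le1/(32\sqrt n)$, as the hypothesis of the lemma implies.
For $R>0$, let $\mu_R$ be the law of a pair $(x,h)$ in which $x\sim\pi$ and, given $x$, the vector $h$ is uniform on $RE_xB$. Its density is
\begin{equation}\label{eq:density}
\frac{e^{\psi(x)}\,\one\{x\in\K^\circ,\ \norm h_x\le R\}}{R^n\vol(B)\vol(\K)}\,.
\end{equation}
For $(x,h)\sim\mu_r$ and $t\in[0,1]$, write $x_t=x+th$ and define the stretch
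\[
F_t:=n\log\frac{\norm h_{x_t}}{\norm h_x}\,.
\]

We first reduce rejection to a tail bound for $F_1$.
If $\norm h_x\le re^{-1/(32n)}$ and $F_1\le1/32$, then $\norm h_{x+h}\le r$.
The first condition fails with probability $1-e^{-1/32}\le1/32$.
By Lemma~\ref{lem:holder}, the volume test rejects with probability at most $2r\sqrt n\le1/16$. Therefore
\begin{equation}\label{eq:rej}
\rej(x)\le\frac3{32}+\mu_r\Bigl(F_1>\frac1{32}\Bigm|x\Bigr)\,.
\end{equation}

The next lemma compares a point along the proposal segment with a stationary point. It is the counterpart, for uniform proposals, of the change of measure in~\cite[Lemma~4]{CK26}.

\begin{lemma}[Change of measure]\label{lem:change}
Let $R=e^{1/n}r$. For every $t\in[0,1]$ and every measurable $f\ge0$,
\[
\E_{\mu_r}\bigl[f(x_t,h)\,\one\{F_t\le1\}\bigr]\le4\,\E_{\mu_R}f\,.
\]
\end{lemma}

\begin{proof}
The map $(x,h)\mapsto(x_t,h)$ is a bijection that preserves Lebesgue measure.
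If $\norm h_x\le r$ and $F_t\le1$, then $x_t\in\K^\circ$ and $\norm h_{x_t}\le R$.
Lemma~\ref{lem:holder} gives $\psi(x)\le\psi(x_t)+1/8$, and $r^{-n}=eR^{-n}$.
By~\eqref{eq:density}, the density of $\mu_r$ at $(x,h)$ is thus at most $e^{9/8}<4$ times the density of $\mu_R$ at $(x_t,h)$.
\end{proof}

We apply this lemma to two functions. Suppose that $g$ is differentiable at $y$, so that $\psi$ is too. Let $\Pi_y$ be the orthogonal projection of $\Sym$ onto the subspace
\[
V_y:=\bigl\{g(y)^{-1/2}\,\mathrm Dg(y)[w]\,g(y)^{-1/2}:w\in\R^n\bigr\}\,.
\]
For $h\ne0$ and $\theta:=g(y)^{1/2}h/\norm h_y$, define
\[
\omega(y,h):=\norm{\Pi_y(\theta\theta\tp)}_\F\,,\qquad\sigma(y,h):=|\ip{\nabla\psi(y),h}|\,.
\]
Set both functions to zero elsewhere; they are then Borel measurable.
The function $\omega$ depends on the range of $\mathrm Dg(y)$ but not on its size.

\begin{lemma}[Stationary moments]\label{lem:moments}
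For a universal constant $C_2$, for $R=e^{1/n}r$, and for every $k\ge2$,
\[
\norm\omega_{L^k(\mu_R)}\le C_2\sqrt{k/n}\,,\qquad\norm\sigma_{L^k(\mu_R)}\le C_2\,r\sqrt k\,.
\]
\end{lemma}

\begin{proof}
Condition on $y$. Then $\theta$ is uniform on the unit sphere.
Since $\dim V_y\le n$, summing Fact~\ref{fact:sphere}(i) over an orthonormal basis of $V_y$ gives
\[
\E[\omega^2\mid y]=\frac{\norm{\Pi_y(I)}_\F^2+2\dim V_y}{n(n+2)}\le\frac3n\,.
\]
The map $\theta\mapsto\norm{\Pi_y(\theta\theta\tp)}_\F$ is $2$-Lipschitz on the sphere, so Fact~\ref{fact:sphere}(iii) proves the first bound.
For the second, note that $\sigma(y,h)\le R\,|\ip{E_y\nabla\psi(y),\theta}|$, and that $|E_y\nabla\psi(y)|\le\sqrt n$ by Lemma~\ref{lem:convex}(a).
Fact~\ref{fact:sphere}(iii), applied to this centered linear function of $\theta$, completes the proof.
\end{proof}

We can now bound the stretch. The energy bound~\eqref{eq:energy} involves the slope of $\psi$ at the end of the segment, whereas Lemma~\ref{lem:change} applies only at deterministic times. We therefore stop the path on a fixed grid.

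\begin{lemma}[Tail of the stretch]\label{lem:tail}
If $c_1$ is a sufficiently small universal constant, $k\ge2$, and $r\le c_1/(nk^{3/2})$, then
\[
\mu_r(F_1>1/32)\le12\,n^2e^{-k}\,.
\]
\end{lemma}

\begin{proof}
Let $t_j=j/n^2$ for $0\le j\le n^2$.
By Lemma~\ref{lem:holder} and~\eqref{eq:compare}, $\norm h_{x_s}\le2r$ for all $s\in[0,1]$.
Applying the same lemma with base point $x_s$, we find that, whenever $|t-s|\le n^{-2}$,
\begin{equation}\label{eq:grid}
|F_t-F_s|\le n\,\delta(x_s,x_t)\le2n\Bigl(\frac{2r\sqrt n}{n^2}\Bigr)^{1/2}\le\frac12\,.
\end{equation}

For each fixed $t$, the law of $x_t$ is absolutely continuous.
By Lemma~\ref{lem:energy} and Fubini's theorem, almost surely $g$ is differentiable at every $x_{t_j}$ and at $x_t$ for almost every $t$.
At these times $J_t\in V_{x_t}$. With $\theta_t:=g(x_t)^{1/2}h/\norm h_{x_t}$, it follows that
\begin{equation}\label{eq:Fdot}
\frac{\D F_t}{\D t}=n\,\theta_t\tp J_t\theta_t=n\,\ip{\Pi_{x_t}(\theta_t\theta_t\tp),J_t}\le n\,\omega(x_t,h)\,\norm{J_t}_\F\,.
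\end{equation}
Define
\[
W:=\Bigl(\int_0^1\omega(x_t,h)^2\,\one\{F_t\le1\}\,\D t\Bigr)^{1/2}\,,\qquad
Z:=\max_{0\le j\le n^2}\sigma(x_{t_j},h)\,\one\{F_{t_j}\le1\}\,.
\]

Suppose that $F_1>1/32$, and let $T$ be the first grid time at which $F_T>1/32$.
Since $F_0=0$, the bound~\eqref{eq:grid} shows that $F_t\le1$ throughout $[0,T]$.
The function $t\mapsto F_t$ is absolutely continuous by Lemma~\ref{lem:energy}.
Integrating~\eqref{eq:Fdot} and using the Cauchy--Schwarz inequality and~\eqref{eq:energy}, we obtain
\begin{equation}\label{eq:main}
\frac1{32}<F_T\le nW\,\ip{\nabla\psi(x_T)-\nabla\psi(x_0),h}^{1/2}\le nW\sqrt{2Z}\,.
\end{equation}

On the other hand, Jensen's inequality and Lemmas~\ref{lem:change} and~\ref{lem:moments} give
\[
\E W^k\le\int_0^1\E\bigl[\omega(x_t,h)^k\,\one\{F_t\le1\}\bigr]\,\D t\le4\bigl(C_2\sqrt{k/n}\bigr)^k\,,
\]
and similarly $\E Z^k\le4(n^2+1)(C_2r\sqrt k)^k$.
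By Markov's inequality, we have $W\le eC_2\sqrt{k/n}$ and $Z\le eC_2r\sqrt k$ outside an event of probability at most $4(n^2+2)e^{-k}\le12n^2e^{-k}$.
When both bounds hold,
\[
nW\sqrt{2Z}\le\bigl(2e^3C_2^3\,nrk^{3/2}\bigr)^{1/2}\le\bigl(2e^3C_2^3c_1\bigr)^{1/2}\,.
\]
For small $c_1$, the right side is at most $1/32$, which rules out~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rejection}]
By~\eqref{eq:rej}, every $x\notin\Xi$ satisfies $\mu_r(F_1>1/32\mid x)>1/32$.
Markov's inequality and Lemma~\ref{lem:tail} give $\pi(\Xi^c)\le32\cdot12\,n^2e^{-k}\le400\,n^2e^{-k}$.
\end{proof}

\begin{remark}[The bound of Gustafson and Narayanan]\label{rem:GN}
For $r=2^{-12}n^{-5/2}$, Lemma~\ref{lem:holder} gives $F_1\le1/32$ for every proposal, so $\Xi=\K^\circ$ by~\eqref{eq:rej}.
Lemma~\ref{lem:conductance} with $s=0$ then gives $\Phi_0(\lazy)\gtrsim n^{-7/2}$, as in~\cite{GN23}.
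Cheeger's inequality $\gap\gtrsim\Phi_0^2$~\cite{LS88} yields $\gap(\lazy)\gtrsim n^{-7}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:lower} via a radial test function}\label{sec:ball}

At a typical point of the ball, the John ellipsoid is very thin in the radial direction.
A line drawn from it is nearly tangent to the sphere through that point, so a step along the line can move inward only slightly.
By~\eqref{eq:dirichlet}, this one-sided bound controls the Dirichlet form, and no analysis of the acceptance probability is needed.

In this section $\K=B$ and $n\ge12$. Set $u(x):=1-|x|^2$ and $f:=\log u$, which belongs to $L^2(\pi)$.

\begin{lemma}[John ellipsoids of the ball]\label{lem:ball}
Let $x=\rho e_1$ with $0<\rho<1$. Then $E_x=\Diag(a,b,\dots,b)$, where $\rho a\le b^2/\sqrt n$ and $b^2\le u(x)$.
\end{lemma}

\begin{proof}
For $\tau\in(0,1)$, let $D:=1+(n-1)\tau^2$. By continuity, we can choose $\tau$ so that $\rho=(1-\tau^2)/\sqrt D$. Set
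\[
b:=\tau\sqrt{n/D}\,,\qquad a:=\tau b\,,\qquad c:=n^{-1/2}\,.
\]
Then $\rho a=(1-\tau^2)b^2/\sqrt n$ and $u(x)=((n+1)\tau^2-\tau^4)/D\ge b^2$.
It remains to identify $E_x$.

The squared norms of the boundary points of $x+\Diag(a,b,\dots,b)B$ are the values of
\[
\phi(s):=(\rho+as)^2+b^2(1-s^2)\,,\qquad s\in[-1,1]\,.
\]
This function is concave because $a<b$.
From $\rho+ac=1/\sqrt D$ we get $\phi(c)=1$ and $a(\rho+ac)=b^2c$. The second identity says that $\phi'(c)=0$.
Hence the ellipsoid lies in $B$.

By uniqueness and rotational symmetry, $E_x=\Diag(a',b',\dots,b')$ for some $a',b'>0$.
The planar vectors $z=(\rho+ac,\,b\sqrt{1-c^2})$ and $z'=(\rho+a'c,\,b'\sqrt{1-c^2})$ satisfy $|z'|\le1=|z|$. Therefore
\[
0\ge\ip{z,z'-z}=b^2\Bigl(\frac1n\cdot\frac{a'}a+\frac{n-1}n\cdot\frac{b'}b-1\Bigr)\,.
\]
The AM--GM inequality gives $a'(b')^{n-1}\le ab^{n-1}$, so $(a',b')=(a,b)$ by uniqueness.
\end{proof}

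\begin{lemma}[Radial Dirichlet form]\label{lem:radial}
Every John line sampler $\sP$ on $B$ satisfies $\cD_{\sP}(f)\lesssim n^{-4}$.
John's walk with radius $r$ also satisfies
\[
\cD_{\lazy}(f)\le\min\Bigl\{\frac{4r^2}{n^2}\,,\ 3e^{-n/4}+2e^{-r^2n^2/128}\Bigr\}\,.
\]
\end{lemma}

\begin{proof}
After a rotation, let $x=\rho e_1$, and let $y=x+tE_x\theta$. Then
\[
u(y)-u(x)=-2t\rho a\theta_1-t^2\bigl(a^2\theta_1^2+b^2(1-\theta_1^2)\bigr)\,.
\]
Lemma~\ref{lem:ball} and the inequality $\log(1+z)\le z$ give
\begin{equation}\label{eq:inward}
\bigl(f(y)-f(x)\bigr)_+\le\Bigl(\frac{2|t\theta_1|}{\sqrt n}-t^2(1-\theta_1^2)\Bigr)_+\le\frac{\theta_1^2}{n(1-\theta_1^2)}\,,
\end{equation}
where the last step maximizes over $t$.
The variable $\theta_1^2/(1-\theta_1^2)$ is distributed as a ratio of independent chi-square variables with $1$ and $n-1$ degrees of freedom.
Its second moment is $3/((n-3)(n-5))$, so~\eqref{eq:dirichlet} proves the first claim.

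For John's walk, either $t=0$ or $t=r\zeta$, with $\zeta\theta$ uniform in $B$.
The middle expression in~\eqref{eq:inward} is at most $2r|\theta_1|/\sqrt n\le1$, and $\E\theta_1^2=1/n$. This gives the bound $4r^2/n^2$.
The same expression vanishes unless $\zeta\le1/2$, or $\theta_1^2\ge1/2$, or $|\theta_1|\ge r\sqrt n/8$.
By Fact~\ref{fact:sphere}(ii), these events have total probability at most $2^{-n}+2e^{-n/4}+2e^{-r^2n^2/128}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A:=\{u\le1/n\}$ and $A':=\{u\ge2/n\}$.
Since $\pi(u\ge s)=(1-s)^{n/2}$ and $n\ge12$, both sets have measure at least $1/3$.
The values of $f$ on $A$ and on $A'$ differ by at least $\log2$. In particular,
\begin{equation}\label{eq:variance}
\Var_\pi f\ge(\log2)^2/9\,.
\end{equation}
Let $\nu_0$ be $\pi$ conditioned on $A$, which is $3$-warm, and let $(X_j)$ be the stationary chain with kernel $\sP$.
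We use the Markov type~$2$ inequality of Ball~\cite{Bal92}: since $1-\lambda^N\le N(1-\lambda)$ on $[-1,1]$, the spectral theorem gives
$\E(f(X_N)-f(X_0))^2\le2N\cD_{\sP}(f)$. Hence
\[
\nu_0\sP^N(A')\le3\,\Prob(X_0\in A,\ X_N\in A')\le\frac{6N\cD_{\sP}(f)}{(\log2)^2}\lesssim\frac N{n^4}\,.
\]
For $N\le cn^4$ with a small universal constant $c$, we get $\nu_0\sP^N(A')<1/12$, and so $\dtv(\nu_0\sP^N,\pi)>1/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap} via a trapping polytope}\label{sec:trap}

Lemma~\ref{lem:radial} already handles radii that are very small or very large.
For the intermediate range, we construct a polytope in which almost every proposal from the origin is rejected.
The polytope is a cube in which half of the facets have each been replaced by $n-1$ slightly tilted copies.
The tilts make the off-diagonal entries of the John ellipsoid highly sensitive to its center.

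\subsection{The polytope}

Let $n$ be large and $0<r\le(\log n)/n$. Set
\[
\gamma:=5\bigl(r\sqrt{n\log n}\bigr)^{1/2}\,,\qquad
\eta:=\frac{r\sqrt n}\gamma=\frac{\gamma}{25\sqrt{\log n}}=\frac{(r\sqrt n)^{1/2}}{5\log^{1/4}n}\,.
\]
Then $\gamma\le5n^{-1/4}\log^{3/4}n$. Below, $o(\cdot)$ refers to $n\to\infty$ and is uniform in all other parameters. Define
\[
\K_\gamma:=\bigl\{x\in\R^n:\ x_i\ge-1\ \text{for all }i\,,\quad x_i-\gamma x_j\le\sqrt{1+\gamma^2}\ \text{for all }i\ne j\bigr\}\,.
\]
There are $n^2$ inequalities. The set is bounded, since the largest coordinate of any of its points is at most $\sqrt{1+\gamma^2}/(1-\gamma)$.
Every inequality has the form $\ip{a,x}\le|a|$, so $B\subseteq\K_\gamma$.
If $EB\subseteq\K_\gamma$, then $(E^2)_{ii}\le1$ for all $i$, and $\det E\le1$ by Hadamard's inequality. Thus $E_0=I$.

Call a unit vector $\theta$ \emph{typical} if
\begin{equation}\label{eq:typical}
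\norm\theta_\infty\le5\sqrt{\frac{\log n}n}\,,\qquad
\Bigl|\sum_i\theta_i\Bigr|\le\frac{\sqrt n}{400}\,,\qquad
\#\{i:\theta_i>n^{-1/2}\}\ge\frac n{10}\,.
\end{equation}
For large $n$, a uniform $\theta$ is typical with probability at least $1-n^{-9}$.
Indeed, Fact~\ref{fact:sphere}(ii) handles the first two conditions.
For the third, write $\theta=\xi/|\xi|$ with $\xi$ standard Gaussian, and note that $\Prob(\xi_1>1.1)>0.13$.
Except with exponentially small probability, $|\xi|\le1.1\sqrt n$ and at least $n/10$ coordinates of $\xi$ exceed $1.1$.

\begin{lemma}[Stretch at the origin]\label{lem:trap}
Let $n$ be sufficiently large and $\K=\K_\gamma$. If $h=t\theta$ with $\theta$ typical and $r/2\le t\le r$, then
\[
\theta\tp g(h)\,\theta\ge1+\frac\eta{400}\,.
\]
\end{lemma}

\begin{remark}[Sharpness of the H\"older bound]\label{rem:holder}
Lemma~\ref{lem:trap} gives $\delta(0,h)\gtrsim(r\sqrt n)^{1/2}/\log^{1/4}n$, which matches Lemma~\ref{lem:holder} up to a logarithmic factor.
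Since $r$ can be arbitrarily small, no bound of the form $\delta(x,y)\le C(n)\norm{y-x}_x$ holds for nearby points in all convex bodies.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
Let $C_3$ be a large universal constant.
If $r\le C_3n^{-5/2}\log^{5/2}n$ or $r\ge(\log n)/n$, take $\K=B$.
In both cases, Lemma~\ref{lem:radial} and~\eqref{eq:variance} give $\gap(\lazy)\lesssim n^{-7}\log^5n$.

For the remaining radii, take $\K=\K_\gamma$. With $\zeta\theta$ uniform in $B$ and $h_x:=r\zeta E_x\theta$, define
\[
\alpha(x):=\Prob\bigl(\norm{h_x}_{x+h_x}\le r\bigr)\,.
\]
This is an upper bound on the probability that the walk leaves $x$.
If $\theta$ is typical and $\zeta>(1+\eta/400)^{-1/2}$, then $\norm{h_0}_{h_0}>r$ by Lemma~\ref{lem:trap}.
Since $\eta\ge\sqrt{C_3}\,(\log n)/(5n)$, a large choice of $C_3$ gives
\[
\alpha(0)\le n^{-9}+(1+\eta/400)^{-n/2}\le n^{-8}\,.
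\]
For fixed $\zeta$ and $\theta$, the quantity $\norm{h_x}_{x+h_x}$ is continuous in $x$.
Fatou's lemma, applied to the events $\{\norm{h_x}_{x+h_x}>r\}$, gives $\limsup_{x\to0}\alpha(x)\le\alpha(0)$.
Hence there is a small ball $A$ about the origin with $0<\pi(A)\le1/2$ and $\alpha\le2n^{-8}$ on $A$.
Then $\cD_{\lazy}(\one_A)\le2n^{-8}\pi(A)$ and $\Var_\pi\one_A\ge\pi(A)/2$, so $\gap(\lazy)\le4n^{-8}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trap}}

We replace the log-determinant by its quadratic approximation, solve the resulting program exactly, and show that its solution is close to the John ellipsoid.

\begin{proof}
\textbf{The constraints.}
Parametrize ellipsoids centered at $h$ by $E^2=I-G$.
Such an ellipsoid satisfies the inequality $\ip{a,x}\le|a|$ if and only if $a\tp E^2a\le(|a|-\ip{a,h})^2$, that is,
\[
a\tp Ga\ge2|a|\ip{a,h}-\ip{a,h}^2\,.
\]
Put $d_i:=-2h_i-h_i^2$ and $z_i:=G_{ii}-d_i$. The two families of constraints become
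\begin{equation}\label{eq:feasible}
z_i\ge0\,,\qquad-2\gamma G_{ij}\ge\beta_{ij}-z_i-\gamma^2z_j\quad(i\ne j)\,,
\end{equation}
where
\begin{align}
\beta_{ij}&:=2\sqrt{1+\gamma^2}\,(h_i-\gamma h_j)-(h_i-\gamma h_j)^2-d_i-\gamma^2d_j\nonumber\\
&\phantom{:}=4h_i+O\bigl(\gamma(|h_i|+|h_j|)\bigr)\,.\label{eq:beta}
\end{align}
The matrix $\widehat G:=I-E_h^2$ minimizes $\ell(G):=-\log\det(I-G)$ over all symmetric $G\prec I$ satisfying~\eqref{eq:feasible}.

\medskip\noindent\textbf{The quadratic program.}
Let $q(G):=\Tr G+\frac12\norm G_\F^2$. Define $G^*\in\Sym$ by
\[
G^*_{ii}:=d_i\,,\qquad G^*_{ij}:=-m_{ij}\,,\qquad m_{ij}:=\frac{\max\{\beta_{ij},\beta_{ji},0\}}{2\gamma}\quad(i\ne j)\,.
\]
It satisfies~\eqref{eq:feasible}. We claim that every symmetric $G$ satisfying~\eqref{eq:feasible} obeys
\begin{equation}\label{eq:strong}
q(G)\ge q(G^*)+\tfrac12\norm{G-G^*}_\F^2\,.
\end{equation}
If $m_{ij}>0$, the constraint that attains the maximum in its definition gives $G_{ij}+m_{ij}\le(z_i+z_j)/(2\gamma)$. Consequently,
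\[
\ip{I+G^*,G-G^*}=\sum_i(1+d_i)z_i-\sum_{i\ne j}m_{ij}(G_{ij}+m_{ij})
\ge\sum_iz_i\Bigl(1+d_i-\frac1\gamma\sum_{j\ne i}m_{ij}\Bigr)\,.
\]
For large $n$, we have $1+d_i\ge1/2$ and $\beta_{ij}\le5\norm h_\infty$.
The first condition in~\eqref{eq:typical} and the choice of $\gamma$ give
\[
\frac1\gamma\sum_{j\ne i}m_{ij}\le\frac{5n\norm h_\infty}{2\gamma^2}\le\frac{25\,r\sqrt{n\log n}}{2\gamma^2}=\frac12\,.
\]
Thus $\ip{I+G^*,G-G^*}\ge0$, which is equivalent to~\eqref{eq:strong}.

\medskip\noindent\textbf{Comparison with the John ellipsoid.}
Define $\Lambda_{ij}:=\max\{\theta_i,\theta_j,0\}$ for all $i,j$, so that $\norm\Lambda_\F^2\le2n$.
By~\eqref{eq:beta}, the matrix $G^*+(2t/\gamma)\Lambda$ has off-diagonal entries $O(|h_i|+|h_j|)$. Its diagonal entries are $O(|h_i|/\gamma)$. Hence
\begin{equation}\label{eq:leading}
\Bigl\lVert G^*+\frac{2t}\gamma\Lambda\Bigr\rVert_\F\lesssim r\sqrt n+\frac r\gamma=\eta\,(\gamma+n^{-1/2})=o(\eta)\,.
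\end{equation}
In particular, $\norm{G^*}_\F\lesssim\eta\le\gamma$. So $G^*\prec I$, and therefore $\ell(\widehat G)\le\ell(G^*)$.
Lemma~\ref{lem:holder} gives $\norm{\widehat G}_\F\lesssim(r\sqrt n)^{1/2}\le\gamma$.
Since $|\ell(G)-q(G)|\le\norm G_\F^3$ whenever $\norm G_\F\le1/2$, inequality~\eqref{eq:strong} yields
\[
\tfrac12\norm{\widehat G-G^*}_\F^2\le q(\widehat G)-q(G^*)\lesssim\gamma^3\,.
\]
As $\gamma^{3/2}/\eta=25\sqrt{\gamma\log n}=o(1)$, we conclude from this and~\eqref{eq:leading} that
\begin{equation}\label{eq:quadratic}
\theta\tp\widehat G\,\theta=-\frac{2t}\gamma\,\theta\tp\Lambda\theta+o(\eta)\,.
\end{equation}

\medskip\noindent\textbf{The quadratic form.}
Let $\Sigma:=\sum_i\theta_i$, and let $\Theta(s):=\sum_i\theta_i\one\{\theta_i>s\}$ for $s\ge0$.
From $\Lambda_{ij}=\int_0^\infty(1-\one\{\theta_i\le s\}\one\{\theta_j\le s\})\,\D s$, we obtain
\[
-\theta\tp\Lambda\theta=\int_0^\infty\bigl((\Sigma-\Theta(s))^2-\Sigma^2\bigr)\,\D s
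=\int_0^\infty\Theta(s)^2\,\D s-2\Sigma\sum_i(\theta_i)_+^2\,.
\]
By the third condition in~\eqref{eq:typical}, $\Theta(s)\ge\sqrt n/10$ for $s\le n^{-1/2}$, so the last integral is at least $\sqrt n/100$.
By the second condition, the subtracted term is at most $\sqrt n/200$.
Thus $-\theta\tp\Lambda\theta\ge\sqrt n/200$.
Since $2t\ge r$, equation~\eqref{eq:quadratic} gives $\theta\tp\widehat G\,\theta\ge\eta/400$ for large $n$.
The lemma follows from $g(h)=(I-\widehat G)^{-1}\succeq I+\widehat G$.
\end{proof}

\begin{thebibliography}{CDWY18}
\small

\bibitem[Bal92]{Bal92}
K.~Ball. Markov chains, Riesz transforms and Lipschitz maps. \emph{Geometric and Functional Analysis}, 2:137--172, 1992.

\bibitem[Bal97]{Bal97}
K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, pages 1--58. Cambridge University Press, 1997.

\bibitem[CDWY18]{CDWY18}
Y.~Chen, R.~Dwivedi, M.~J. Wainwright, and B.~Yu. Fast MCMC sampling algorithms on polytopes. \emph{Journal of Machine Learning Research}, 19(55):1--86, 2018.

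\bibitem[CGJ23]{CGJ23}
Y.~Chen, K.~Gatmiry, and M.~Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724, 2023.

\bibitem[CK26]{CK26}
Y.~Chen and Y.~Kook. On two proofs of $d^2$ mixing of weighted Dikin walks. arXiv:2608.28566, 2026.

\bibitem[DFK91]{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{Journal of the ACM}, 38(1):1--17, 1991.

\bibitem[EG15]{EG15}
L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, revised edition, 2015.

\bibitem[Fed69]{Fed69}
H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem[GN23]{GN23}
A.~Gustafson and H.~Narayanan. John's walk. \emph{Advances in Applied Probability}, 55, 2023. arXiv:1803.02032.

\bibitem[GSTY26]{GSTY26}
A.~Gu, B.~Shi, K.~Tian, and H.~Yang. Polytope sampling at the speed of isoperimetry. arXiv:2610.23775, 2026.

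\bibitem[Joh48]{Joh48}
F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, pages 187--204. Interscience, 1948.

\bibitem[KLS97]{KLS97}
R.~Kannan, L.~Lov\'asz, and M.~Simonovits. Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. \emph{Random Structures \& Algorithms}, 11(1):1--50, 1997.

\bibitem[KN12]{KN12}
R.~Kannan and H.~Narayanan. Random walks on polytopes and an affine interior point method for linear programming. \emph{Mathematics of Operations Research}, 37(1):1--20, 2012.

\bibitem[Koo26]{Koo26}
Y.~Kook. Beyond the $d^{2.5}$-mixing bound for Dikin walks on polytopes. arXiv:2607.13943, 2026.

\bibitem[KT93]{KT93}
L.~G. Khachiyan and M.~J. Todd. On the complexity of approximating the maximal inscribed ellipsoid for a polytope. \emph{Mathematical Programming}, 61:137--159, 1993.

\bibitem[LLV20]{LLV20}
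A.~Laddha, Y.~T. Lee, and S.~S. Vempala. Strong self-concordance and sampling. In \emph{Symposium on Theory of Computing}, pages 1212--1222, 2020.

\bibitem[Lov99]{Lov99}
L.~Lov\'asz. Hit-and-Run mixes fast. \emph{Mathematical Programming}, 86(3):443--461, 1999.

\bibitem[LS88]{LS88}
G.~F. Lawler and A.~D. Sokal. Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Transactions of the AMS}, 309(2):557--580, 1988.

\bibitem[LS93]{LS93}
L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures \& Algorithms}, 4(4):359--412, 1993.

\bibitem[Lu26]{Lu26}
Y.~Lu. Quadratic mixing for the Lee--Sidford Dikin walk. arXiv:2610.22374, 2026.

\bibitem[LV07]{LV07}
L.~Lov\'asz and S.~S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures \& Algorithms}, 30(3):307--358, 2007.

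\bibitem[Nar16]{Nar16}
H.~Narayanan. Randomized interior point methods for sampling and optimization. \emph{Annals of Applied Probability}, 26(1):597--641, 2016.

\bibitem[Ver18]{Ver18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[WSC22]{WSC22}
K.~Wu, S.~Schmidler, and Y.~Chen. Minimax mixing time of the Metropolis-adjusted Langevin algorithm for log-concave sampling. \emph{Journal of Machine Learning Research}, 23(270):1--63, 2022.

\end{thebibliography}

\appendix
\section{Deferred proofs for Section~\ref{sec:upper}}\label{app:deferred}

\subsection{Proof of Lemma~\ref{lem:overlap}}

\begin{proof}
Normalize $x=0$ and $E_x=I$, so that $|y|\le\kappa r/\sqrt n$.
Let $\mathcal U$ be the uniform distribution on $y+rB$.
Each line parallel to $y$ meets $rB\setminus(y+rB)$ in a set of length at most $|y|$. Writing $B^{n-1}$ for the unit ball of $\R^{n-1}$, we get
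\[
\dtv(\cP_x,\mathcal U)\le\frac{|y|}r\cdot\frac{\vol_{n-1}(B^{n-1})}{\vol(B)}\le\frac{|y|\sqrt n}r\le\kappa\,.
\]

Next we compare $\mathcal U$ with $\cP_y$. Lemma~\ref{lem:holder} gives $\delta(x,y)\le2\sqrt\kappa$ and $|\sum_i\lambda_i|=|\psi(y)|\le2\kappa$.
The matrix $U:=g(y)-I$ has eigenvalues $e^{-2\lambda_i}-1$, so $\norm U_\F\lesssim\sqrt\kappa$ and $|\Tr U|\lesssim\kappa$.
For a uniform point $\zeta\theta$ of $B$,
\[
\Prob\bigl(\norm{\zeta\theta}_y>1\bigm|\theta\bigr)=\bigl(1-(1+\theta\tp U\theta)^{-n/2}\bigr)_+\le\frac n2\,|\theta\tp U\theta|\,.
\]
By Fact~\ref{fact:sphere}(i), the right side has expectation $O(\sqrt\kappa)$.
On the intersection of their supports, the density of $\cP_y$ is $e^{\psi(y)}$ times that of $\mathcal U$. Therefore
\[
\dtv(\mathcal U,\cP_y)=1-\min\{1,e^{\psi(y)}\}\,\Prob(\norm{\zeta\theta}_y\le1)\lesssim\sqrt\kappa\,.
\]
For a small universal $\kappa$, the two distances sum to at most $1/4$.
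\end{proof}

\subsection{Proof of Lemma~\ref{lem:conductance}}

We follow the usual three-set argument~\cite{Lov99}; compare~\cite[Lemma~3]{CK26}.
Given distinct $x,y\in\K^\circ$, let $p,q\in\partial\K$ be such that $p,x,y,q$ are collinear in this order, and set
\[
d_\K(x,y):=\frac{|x-y|\,|p-q|}{|p-x|\,|y-q|}\,.
\]

\begin{fact}[Cross-ratio isoperimetry {\cite{Lov99}, \cite[Theorem~2.5]{LV07}}]\label{fact:iso}
Let $A_1,A_2,A_3$ be a measurable partition of $\K^\circ$. If $d_\K(x,y)\ge\vartheta$ for all $x\in A_1$ and $y\in A_2$, then $\pi(A_3)\ge\vartheta\,\pi(A_1)\,\pi(A_2)$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:conductance}]
Whichever of $p$ and $q$ is closer to $x$ lies in $\K\cap(2x-\K)$. As in~\cite{GN23}, the inclusion~\eqref{eq:john} therefore gives
\begin{equation}\label{eq:cross}
d_\K(x,y)\ge\frac{|x-y|}{\min\{|p-x|,|q-x|\}}\ge\frac{\norm{y-x}_x}{\sqrt n}\,.
\end{equation}
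Fix a measurable set $A$ with $s<\pi(A)\le1/2$, and define
\[
A_1:=\{x\in A\cap\Xi:\cT_x(A^c)<\tfrac14\}\,,\qquad
A_2:=\{y\in A^c\cap\Xi:\cT_y(A)<\tfrac14\}\,,
\]
and $A_3:=\K^\circ\setminus(A_1\cup A_2)$. For $x\in A_1$ and $y\in A_2$,
\[
\tfrac12<\dtv(\cT_x,\cT_y)\le\rej(x)+\rej(y)+\dtv(\cP_x,\cP_y)\le\tfrac14+\dtv(\cP_x,\cP_y)\,.
\]
Lemma~\ref{lem:overlap} then forces $\norm{y-x}_x>\kappa r/\sqrt n$, so $d_\K(x,y)\ge\vartheta$ by~\eqref{eq:cross}.

If $\pi(A_1)\le\pi(A)/2$ or $\pi(A_2)\le\pi(A^c)/2$, then $\pi(A_3)\ge\pi(A)/2$.
Otherwise, Fact~\ref{fact:iso} gives $\pi(A_3)\ge\vartheta\,\pi(A)\pi(A^c)/4$.
In all cases, $\pi(A_3)\ge\vartheta\,\pi(A)/8$.
From every point of $A_3\cap\Xi$, the kernel $\cT$ crosses between $A$ and $A^c$ with probability at least $1/4$.
The flows in the two directions are equal by reversibility, so
\[
\int_A\cT_x(A^c)\,\pi(\D x)\ge\frac18\bigl(\pi(A_3)-\pi(\Xi^c)\bigr)\ge\frac\vartheta{64}\bigl(\pi(A)-s\bigr)\,.
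\]
The flow of $\lazy$ is half that of $\cT$, which gives $\Phi_s(\lazy)\ge\vartheta/128$.
\end{proof}

\end{document}
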